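\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\B}{{\rm (B)}}
\newcommand{\mug}{{\boldsymbol\mu}}
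\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Bogomolov property without ramification groups]
{Bogomolov property for modular Galois representations, without ramification groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024 F. Amoroso and L. Terracini obtained the Bogomolov property for fields
cut out by an eigenform with $a_p=0$ and large image modulo $p$. We give a short
proof of their main theorem, which rests on one congruence and one $2\times2$
matrix. We also show that their result on the adelic representation needs no
hypothesis on the image.
\end{abstract}

\maketitle

\section{Introduction}

Write $h$ for the absolute logarithmic Weil height. By Kronecker's theorem, the
zeros of $h$ in $\Qbar^\times$ are the roots of unity. Following Bombieri and
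Zannier~\cite{BZ}, a field of algebraic numbers has the {\sl Bogomolov
property}, or property \B, if the positive values of $h$ on it stay away from
zero. Examples of infinite degree are the field of totally real
numbers~\cite{Schinzel}, the maximal abelian extension of a number
field~\cite{AD,AZ00}, and the fields studied in~\cite{ADZ}.
Habegger~\cite{Habegger} added to this list the field generated by the torsion
of an elliptic curve over $\Q$, and Amoroso and Terracini~\cite{AT} carried his
method over to modular forms.

Let $f\in S_k(\Gamma_0(N))$ be a normalized eigenform of weight $k\geq2$, with
eigenvalues $a_n$. Let $\KK_f$ be its Hecke field, $\calo_f$ the ring of
integers, and $d=[\KK_f:\Q]$. Each finite place $v$ of $\KK_f$ gives a
representation $\rho_v\colon G_\Q\to\GL_2(\calo_{f,v})$. We put
$\rho_p=\prod_{v\mid p}\rho_v$ for a prime $p$, and $\rho_f=\prod_v\rho_v$. The
fixed field of the kernel of a representation $\rho$ is written $\Q(\rho)$.

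\begin{assumption}\label{ass}~
\begin{itemize}
\item[$(P0)$] $p\nmid N$;
\item[$(P1)$] $a_p=0$;
\item[$(P2)$] the image of $\rho_p$ modulo $p$ is
$\widehat G=\{\gamma\in\GL_2(\calo_f/p\calo_f)\mid\det\gamma\in(\FF_p^\times)^{k-1}\}$;
\item[$(P3')$] $p\geq5$ and $p\nmid k-1$.
\end{itemize}
\end{assumption}

These are the hypotheses of~\cite{AT}, less the condition
$\frac{p+1}2\nmid k-1$, which we do not need. The following statement therefore
contains the main result \cite[Theorem 1.4]{AT}.

\begin{theorem}\label{thm:main}
Suppose that $f$ and $p$ satisfy Assumption~\ref{ass}. If a Galois extension
$\FF/\Q$ is unramified at $p$ and has property \B, then $\FF\,\Q(\rho_p)$ has
property \B.
\end{theorem}

Under their hypotheses Amoroso and Terracini deduce that $\Q(\rho_f)$ has
property \B{} \cite[Theorem 1.5 and Corollary 6.2]{AT}. We prove this from
$(P0)$ and $(P1)$ alone. As far as we know, this generality is new.

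\begin{theorem}\label{thm:adelic}
If $a_p=0$ for some prime $p\nmid N$, then $\Q(\rho_f)$ has property \B. So does
$\FF\,\Q(\rho_f)$, whenever $\FF/\Q$ is Galois and unramified at $p$ and a
positive power of $\Frob_p$ is central in $\Gal(\FF/\Q)$.
\end{theorem}

In particular Habegger's theorem on the Weil height needs one supersingular
prime $p\geq5$, which Elkies~\cite{Elkies} provides, but it does not need
Serre's open image theorem. By contrast, Theorem~\ref{thm:main} is false without
$(P2)$; see Remark~\ref{rem:P2}.

The work of Amoroso and Terracini has been extended to forms with nebentypus by
Piras~\cite{Piras}, to certain $p$-adic Lie extensions by Conti and
Terracini~\cite{CT}, and to certain supercuspidal forms by Conti, Piras and
Terracini~\cite{CPT}; a survey is~\cite{Terracini}. The method has three parts.
A metric inequality at $p$ is extracted from the higher ramification groups,
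which are either computed or estimated by Sen's theorem. A normal closure
property of inertia makes this inequality non-trivial at a positive proportion
of the places above $p$. Finally, a central element disposes of roots of unity
and the product formula bounds the height. We keep the last part, which goes
back to Habegger, and we replace the arguments for the first two.

\begin{itemize}
\item[-] No higher ramification group is used. The field is only embedded in a
Lubin--Tate tower, and its completions are never determined. The metric
inequality is the defining equation of the tower read modulo $p$. This takes the
place of the ramification computations, Herbrand's theorem and the twisting
lemmas of \cite[Section 4]{AT}.
\item[-] Inertia acts by matrices $a+bT$ with $a,b\in\Z_p$ and $T=\smat0c10$.
The normal closure property follows from four identities between $2\times2$
matrices. This takes the place of residual irreducibility, Carayol's descent
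theorem and the appendix of~\cite{AT}.
\item[-] The product formula only asks that one inertia element have few
conjugates. For Theorem~\ref{thm:adelic} we obtain this by counting elements of
order $p$, and no normal closure property is required.
\end{itemize}

No result of~\cite{AT} is used. We quote the basic properties of the $\rho_v$,
classical Lubin--Tate theory, and the known form of $\rho_v$ at $p$ when $a_p=0$
(Proposition~\ref{prop:local}), which is also the starting point of~\cite{AT}.

\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:notation} introduces the Lubin--Tate tower and proves the
congruence. Section~\ref{sec:dio} turns it into a lower bound for the height.
The matrix $T$ is constructed in Section~\ref{sec:local} and used in
Section~\ref{sec:closure}. Both theorems are proved in Section~\ref{sec:proofs}.
The appendix serves only for Theorem~\ref{thm:adelic}.

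\section{Notation and preliminaries}\label{sec:notation}

We write $\mug$ for the group of roots of unity and $\mug_{p^\infty}$ for its
$p$-primary part. Fix a prime $p$ and an inclusion $\Qbar\subset\Qbar_p$. Thus
$G_{\Q_p}$ and its inertia group $I$ are subgroups of $G_\Q$. The absolute value
of $\Qbar_p$ is normalized by $|p|=1/p$, and congruences between elements of
$\Qbar_p$ are taken in its valuation ring. Let $\varepsilon$ be the $p$-adic
cyclotomic character.

The weight $k$ is even, because $f$ has trivial character. If a prime
$\ell\nmid N$ is not below $v$, then $\rho_v$ is unramified at $\ell$ and
$\rho_v(\Frob_\ell)$ has characteristic polynomial $X^2-a_\ell X+\ell^{k-1}$. We
view $\rho_p$ as taking values in $\GL_2(A)$, where $A=\calo_f\otimes\Z_p$; its
determinant is $\varepsilon^{k-1}$. Put $\LL=\Q(\rho_p)$ and
$\LL_n=\Q(\rho_p\bmod p^n)$, so that $\LL_0=\Q$ and $\LL=\bigcup_n\LL_n$.

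Let $q=p^2$. Let $\Q_q$ be the unramified quadratic extension of $\Q_p$, with
ring of integers $\Z_q$ and conjugation $x\mapsto\bar x$. Choose $\pi_0=0$,
$\pi_1\neq0$, $\pi_2,\ldots$ in $\Qbar_p$ with
\begin{equation}\label{eq:tower}
\pi_n^q+p\pi_n=\pi_{n-1}\qquad(n\geq1).
\end{equation}
Let $K_0$ be the maximal unramified extension of $\Q_p$, let $K_n=K_0(\pi_n)$,
and let $\calo_n$ be the valuation ring of $K_n$. Lubin--Tate theory~\cite{LT}
for the polynomial $X^q+pX$ over $\Q_q$ gives the following facts.
\begin{itemize}
\item[-] For $n\geq1$, $\pi_n$ is a root of an Eisenstein polynomial over $K_0$.
Hence $\calo_n=\calo_0[\pi_n]$.
\item[-] The action on the division points is given by a character
$\chi\colon G_{\Q_q}\to\Z_q^\times$ with $\chi(I)=\Z_q^\times$, and
$\chi\bar\chi=\varepsilon$ on $I$.
\item[-] The group $I_n=\{s\in I\mid\chi(s)\equiv1\bmod p^n\}$ equals
$\Gal(\Qbar_p/K_n)$, for all $n\geq0$.
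\end{itemize}
The {\sl depth} of a number field contained in $\bigcup_nK_n$ is the least $n$
such that it lies in $K_n$.

The next lemma is the Lubin--Tate form of the cyclotomic congruences
of~\cite{AD}. Congruences of the same shape are used in~\cite{AZ10} for abelian
extensions of number fields.

\begin{lemma}\label{lem:cong}
Let $n\geq1$ and $x\in\calo_n$. Then $x^q$ is congruent modulo $p$ to an element
of $\calo_{n-1}$. In particular $\sigma(x)^q\equiv x^q\bmod p$ for all
$\sigma\in I_{n-1}$.
\end{lemma}

\begin{proof}
If $x=\sum_ic_i\pi_n^i$ with $c_i\in\calo_0$, then
$x^q\equiv\sum_ic_i^q\pi_{n-1}^i\bmod p$ by~\eqref{eq:tower}.
\end{proof}

\section{Diophantine estimates}\label{sec:dio}

The devices in this section are known. The centralizer and the auxiliary number
$\tau(\alpha)/\alpha^g$ come from~\cite{Habegger}, and the raising to a power of
$p$ from~\cite{ADZ}. They are combined in \cite[Proposition 3.4]{AT}. We prove
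what we need in full.

\begin{lemma}\label{lem:height}
Let $\EE/\Q$ be a finite Galois extension with group $G$, let
$\sigma\in G_{\Q_p}$, and let $a,b,C$ be positive integers. Suppose that
$\sigma|_\EE$ has at most $C$ conjugates in $G$, and that
$\sigma(z)^a\equiv z^b\bmod p$ for all $z\in\EE$ with $|z|\leq1$. If
$\beta\in\EE^\times$ and $\sigma(\beta)^a/\beta^b\notin\mug_{p^\infty}$, then
\[
h(\beta)\geq\frac{\log2}{(a+b)p^{2C}}.
\]
\end{lemma}

\begin{proof}
Put $Q=p^{2C}$, $x=\sigma(\beta)^{aQ}$ and $y=\beta^{bQ}$, so that $x\neq y$.
For a place $w$ of $\EE$ let $n_w=[\EE_w:\Q_w]/[\EE:\Q]$ and
\[
\delta_w(x,y)=\frac{|x-y|_w}{\max(1,|x|_w)\max(1,|y|_w)}=\delta_w(x^{-1},y^{-1}).
\]
This is at most $1$ if $w$ is finite and at most $2$ otherwise. Write $\delta$
for the same expression formed with the absolute value of $\Qbar_p$.

Let $\gamma\in G$ commute with $\sigma$, and choose $z=\gamma(\beta)^{\pm1}$
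with $|z|\leq1$. Taking $p$-th powers turns a congruence modulo $p^j$, $j\geq1$,
into one modulo $p^{j+1}$. Hence
\[
\delta(\gamma x,\gamma y)=|\sigma(z)^{aQ}-z^{bQ}|\leq p^{-2C}.
\]
There are at least $|G|/C$ such $\gamma$, so
\[
\sum_{w\mid p}n_w\log\delta_w(x,y)
=\frac1{|G|}\sum_{\gamma\in G}\log\delta(\gamma x,\gamma y)\leq-2\log p.
\]
The product formula for $x-y$ now gives
\[
(a+b)Q\,h(\beta)=h(x)+h(y)=-\sum_wn_w\log\delta_w(x,y)\geq2\log p-\log2\geq\log 2.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:height}
Let $\MM\subseteq\bigcup_nK_n$ be a Galois extension of $\Q$. Let $\tau\in G_\Q$
be such that $\tau|_\MM$ is central in $\Gal(\MM/\Q)$ and $g=\varepsilon(\tau)$
is an integer $>1$. Given $\alpha\in\MM^\times\setminus\mug$, put
$\beta=\tau(\alpha)/\alpha^g$ and let $\EE$ be the Galois closure of
$\Q(\beta)$.
\begin{itemize}
\item[(i)] We have $0<h(\beta)\leq(g+1)h(\alpha)$.
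\item[(ii)] Suppose that $\EE$ has depth $n\geq1$, and that the restriction of
each element of $I_{n-1}$ has at most $C$ conjugates in $\Gal(\EE/\Q)$. Then
$h(\beta)\geq(\log2)/(2p^{2C+2})$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\tau(\eta)/\eta^g\in\mug$, then $h(\eta)=gh(\eta)$ and so $\eta\in\mug$.
Hence $\beta\notin\mug$, and (i) follows.

In (ii), some $\sigma\in I_{n-1}$ moves some conjugate of $\beta$, because
$\EE\not\subseteq K_{n-1}$. As $\tau$ is central, conjugating $\alpha$
conjugates $\beta$ in the same way. We may thus assume $\sigma(\beta)\neq\beta$.
By centrality again,
\[
\sigma(\beta)/\beta=\tau(\eta)/\eta^g,\qquad\text{where }\eta=\sigma(\alpha)/\alpha.
\]
Suppose that this number lies in $\mug_{p^\infty}$. Then $\eta\in\mug$. The
endomorphism $\zeta\mapsto\tau(\zeta)/\zeta^g$ of $\mug$ kills
$\mug_{p^\infty}$, so its values have order prime to $p$. This forces
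$\sigma(\beta)/\beta=1$, a contradiction. By Lemma~\ref{lem:cong}, we can
therefore apply Lemma~\ref{lem:height} with $a=b=q$.
\end{proof}

\section{The representation at $p$}\label{sec:local}

From now on $(P0)$ and $(P1)$ are in force. Let $v\mid p$. By
\cite[Theorem 1.2.4]{Scholl} and~\cite{Faltings}, the restriction of $\rho_v$ to
$G_{\Q_p}$ is crystalline, with Hodge--Tate weights $0,k-1$ and Frobenius
polynomial $X^2+p^{k-1}$. By \cite[Propositions 3.1 and 3.2]{Breuil}, such a
representation is an unramified twist of the one induced by $\chi^{k-1}$.
Restricted to $G_{\Q_q}$, this reads as follows.

\begin{proposition}[Scholl, Faltings, Breuil]\label{prop:local}
For each $v\mid p$ there is an unramified character $\lambda$ of $G_{\Q_q}$ such
that, over $\Qbar_p$,
\[
\rho_v|_{G_{\Q_q}}\simeq\lambda\chi^{k-1}\oplus\lambda\bar\chi^{k-1}.
\]
\end{proposition}

\begin{lemma}\label{lem:tau}
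Let $\FF/\Q$ be Galois and unramified at $p$, and let $m>1$ be an integer prime
to $p$. Then Proposition~\ref{prop:height} applies to $\MM=\FF\LL$, with
$g=m^2$.
\end{lemma}

\begin{proof}
The group $I$ fixes $\FF$ pointwise, and $I\cap\ker\chi=\bigcap_nI_n$ fixes
$\LL$ pointwise. So $\MM\subseteq\bigcup_nK_n$. Take $\tau\in I$ with
$\chi(\tau)=m$. Then $\varepsilon(\tau)=m^2$. Since $\tau$ is trivial on $\FF$
and $\rho_p(\tau)$ is the scalar $m^{k-1}$, the restriction $\tau|_\MM$ is
central.
\end{proof}

\begin{lemma}\label{lem:T}
Let $p$ be odd. There is $\theta\in\chi^{k-1}(I)$ with
$\Z_q=\Z_p\oplus\Z_p\theta$ and $c=\theta^2\in\Z_p^\times$ such that, in a
suitable basis of $A^2$,
\begin{equation}\label{eq:T}
\rho_p(s)=a+bT,\qquad T=\mat0c10,
\end{equation}
whenever $s\in I$ and $\chi(s)^{k-1}=a+b\theta$ with $a,b\in\Z_p$. In particular
$I_n$ acts trivially on $\LL_n$.
\end{lemma}

\begin{proof}
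Choose $t\in I$ such that $\chi(t)$ is a square root of a non-square of
$\Z_p^\times$. Put $\theta=\chi(t)^{k-1}$ and $T=\rho_p(t)$. Since $k-1$ is odd,
$\theta\in\Z_p^\times\chi(t)$. Hence $\Z_q=\Z_p\oplus\Z_p\theta$,
$\theta^2\in\Z_p^\times$ and $\bar\theta=-\theta$. In the diagonal form of
Proposition~\ref{prop:local}, $\rho_v(t)$ has entries $\pm\theta$ and
$\rho_v(s)$ has entries $a\pm b\theta$. This gives $\rho_p(s)=a+bT$ and $T^2=c$.

Modulo the maximal ideal of $\calo_{f,v}$, the matrix $T$ is invertible with
trace zero, so it is not scalar. Choose $e\in\calo_{f,v}^2$ whose reduction is
non-zero and not an eigenvector. Then $(e,Te)$ is a basis in which $T$ has the
stated form.
\end{proof}

\section{The normal closure of inertia}\label{sec:closure}

The next statement corresponds to \cite[Lemma 6.2]{Habegger} and
\cite[Proposition 5.1]{AT}. As in those papers we linearize when $n\geq2$. The
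rest is a calculation with $T$.

\begin{proposition}\label{prop:closure}
Under Assumption~\ref{ass}, for each $n\geq1$ the group $\Gal(\LL_n/\LL_{n-1})$
has order at most $p^{4d}$, and it is generated by the images of the
$G_\Q$-conjugates of $I_{n-1}$.
\end{proposition}

\begin{proof}
We use the basis of Lemma~\ref{lem:T}. This does not affect $(P2)$, since
$\widehat G$ is defined by a condition on the determinant. Let
$R=\calo_f/p\calo_f$, so that $|\M_2(R)|=p^{4d}$, and put $u(x)=\smat1x01$ for
$x\in R$. Note that $2$ and $3$ are units of $R$.

Let $n=1$, and let $H$ be the normal subgroup of $\widehat G=\Gal(\LL_1/\Q)$
generated by the image of $I$. It contains $T$. The matrix
$D=2^{k/2-1}\smat2001$ has determinant $2^{k-1}$, so it lies in $\widehat G$.
Hence $H$ contains
\[
S=DTD^{-1}T^{-1}=\mat200{1/2}\qquad\text{and}\qquad
Su(x)S^{-1}u(x)^{-1}=u(3x).
\]
So $H$ contains all upper elementary matrices and, conjugating by $T$, all lower
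ones. They generate $\SL_2(R)$, by row reduction in each local factor of $R$.
Finally $\det H=(\FF_p^\times)^{k-1}$, because $\varepsilon(I)=\Z_p^\times$.
Thus $H=\widehat G$.

Let $n\geq2$. Writing $\rho_p(s)\equiv1+p^{n-1}X\bmod p^n$ embeds
$\Gal(\LL_n/\LL_{n-1})$ in the additive group
$V=\{X\in\M_2(R)\mid\operatorname{tr}X\in\FF_p\}$. The trace condition holds
because $\det\rho_p$ has values in $\Z_p^\times$. Let $W\subseteq V$ be the
subgroup generated by the images of the conjugates of $I_{n-1}$. It suffices to
show that $W=V$.

By $(P2)$, $W$ is stable under conjugation by $\widehat G$. Since $p\nmid k-1$,
we have $\chi^{k-1}(I_{n-1})=1+p^{n-1}\Z_q$, so $W$ contains the identity matrix
and $T$, by~\eqref{eq:T}. For every $x\in R$ it then contains
\[
Y=u(x)Tu(x)^{-1}-u(x)^{-1}Tu(x)=\mat{2x}00{-2x}
\]
and
\[
Y-u(1)Yu(1)^{-1}=\mat0{4x}00.
\]
These matrices and their conjugates by $T$ generate the group of matrices of
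trace zero. Together with the identity matrix they generate $V$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_\FF>0$ be a lower bound for $h$ on $\FF^\times\setminus\mug$, and let
$\alpha\in(\FF\LL)^\times\setminus\mug$. Use Lemma~\ref{lem:tau} with $m=2$, and
form $\beta$ and $\EE$ as in Proposition~\ref{prop:height}. Let $n$ be minimal
with $\EE\subseteq\FF\LL_n$. If $n=0$, then $h(\beta)\geq c_\FF$.

Let $n\geq1$ and $\Omega=\Gal(\FF\LL_n/\FF\LL_{n-1})$. The conjugates of
$I_{n-1}$ act trivially on $\FF\LL_{n-1}$, and restriction embeds $\Omega$ in
$\Gal(\LL_n/\LL_{n-1})$. By Proposition~\ref{prop:closure}, the images of these
conjugates generate $\Omega$, and $|\Omega|\leq C:=p^{4d}$. In particular an
element of $I_{n-1}$ has at most $C$ conjugates in $\Gal(\FF\LL_n/\Q)$, and
hence in $\Gal(\EE/\Q)$.

The group $I_n$ acts trivially on $\EE$, by Lemma~\ref{lem:T}. If $I_{n-1}$ did
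too, then so would its conjugates, and therefore $\Omega$, against the
minimality of $n$. So $\EE$ has depth $n$, and
Proposition~\ref{prop:height}(ii) applies. In both cases
\[
h(\alpha)\geq\frac{h(\beta)}5\geq
\frac15\min\Bigl(c_\FF,\ \frac{\log2}{2p^{2C+2}}\Bigr).\qedhere
\]
\end{proof}

The second proof uses neither Lemma~\ref{lem:T} nor Section~\ref{sec:closure}.

\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
The first assertion is the case $\FF=\Q$ of the second. Let $r\geq1$ be such
that $\Frob_p^r$ is central in $\Gal(\FF/\Q)$. Let $\FF'$ be the compositum of
$\FF$ and the fields $\Q(\rho_v)$ with $v\nmid p$. It is Galois and unramified
at $p$, and the field in question is $\MM=\FF'\LL$. Let
$\alpha\in\MM^\times\setminus\mug$. Use Lemma~\ref{lem:tau} with $m=p+1$, and
form $\beta$ and $\EE$ as in Proposition~\ref{prop:height}. We must bound
$h(\beta)$ from below, independently of $\alpha$.

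Let $n$ be the depth of $\EE$. Since $\rho_p$ is trivial on $\bigcap_jI_j$,
compactness gives an $n_0\geq1$, depending only on $\rho_p$, such that $I_{n_0}$
acts trivially on $\LL_2$.

Suppose that $n>n_0$. The group $\Gamma=\Gal(\MM/\FF'\LL_2)$ is normal in
$\Gal(\MM/\Q)$, and $\rho_p$ identifies it with a closed subgroup of
$1+p^2\M_2(A)$. Let $\sigma\in I_{n-1}$. Then $\sigma|_\MM\in\Gamma$, and
$\sigma^p\in I_n$ is trivial on $\EE$. So every conjugate of $\sigma|_\EE$ is a
solution of $x^p=1$ in the image of $\Gamma$ in $\Gal(\EE/\Q)$. By
Lemma~\ref{lem:count}, Proposition~\ref{prop:height}(ii) applies with
$C=p^{4d}$.

Suppose that $n\leq n_0$. Here we use a central Frobenius element, as
in~\cite{ADZ}. Since $\chi(I)=\Z_q^\times$, there is $\varphi\in G_{\Q_q}$ with
$\chi(\varphi)=1$ which induces $x\mapsto x^q$ on the residue field. For
$v\mid p$ the matrix $\rho_v(\varphi)$ is scalar, by
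Proposition~\ref{prop:local}. For $v\nmid p$ it equals
$\rho_v(\Frob_p)^2=-p^{k-1}$, by the Cayley--Hamilton theorem. Hence
$\sigma=\varphi^r$ is central in $\Gal(\MM/\Q)$.

Put $a=q^{n_0}$ and $b=q^{n_0+r}$. For $z\in\calo_{n_0}$, repeated use of
Lemma~\ref{lem:cong} gives $y\in\calo_0$ with $z^a\equiv y\bmod p$. As $p$ is a
uniformizer of $\calo_0$, we get
\[
\sigma(z)^a\equiv\sigma(y)\equiv y^{q^r}\equiv z^b\mod p.
\]
Moreover $\sigma(\beta)^a/\beta^b\notin\mug$, since $a\neq b$ and $h(\beta)>0$.
Lemma~\ref{lem:height} with $C=1$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:P2}
An example from \cite[Section 5]{ADZ} can be adapted to show that
Theorem~\ref{thm:main} needs some hypothesis on the image. Let $f$ be the
newform of weight $2$ and level $32$, which has complex multiplication by
$\Q(i)$, and let $p=7$. Then $(P0)$, $(P1)$ and $(P3')$ hold, and $i\in\LL$
because $\rho_p$ is induced from $G_{\Q(i)}$. The maximal totally real field
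$\FF$ unramified at $7$ has property \B{} by~\cite{Schinzel}. For $7\nmid j$,
let $\alpha_j$ be a $j$-th root of $(2+i)/(2-i)$. It generates a field
unramified at $7$, and all its conjugates lie on the unit circle. So
$\alpha_j+\alpha_j^{-1}$ and $i(\alpha_j-\alpha_j^{-1})$ belong to $\FF$. Hence
$\alpha_j\in\FF\LL$, while $h(\alpha_j)=(\log5)/(2j)$.
\end{remark}

\appendix
\section{On elements of order $p$ in quotients of linear groups}

H\'ethelyi and L\'evai~\cite{HL} proved that the equation $x^p=1$ has $[P:P^p]$
solutions in a powerful finite $p$-group $P$. The bound below is of the same
kind, and has a direct proof. That deep inertia elements in $p$-adic Lie
extensions have small conjugacy classes is also exploited by Jha and
Thangadurai~\cite{JT}, who treat virtually nilpotent towers by means of Sen's
theorem and uniform pro-$p$ groups.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a closed subgroup of $1+p^2\M_2(A)$ and let $U$ be an open
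normal subgroup of $\Gamma$. Then $x^p=1$ has at most $p^{4d}$ solutions in
$\Gamma/U$.
\end{lemma}

\begin{proof}
Let $x\neq y$ in $\Gamma$, and write $x-y=p^jZ$ with
$Z\in\M_2(A)\setminus p\M_2(A)$. Since $x\equiv y\equiv1\bmod p^2$,
\[
x^p-y^p=\sum_{i=0}^{p-1}x^i(x-y)y^{p-1-i}\equiv p^{j+1}Z\mod p^{j+2}.
\]
Thus $x^p\equiv y^p\bmod p^m$ implies $x\equiv y\bmod p^{m-1}$.

Choose $m\geq2$ such that $U$ contains every element of $\Gamma$ congruent to
$1$ modulo $p^m$. Let $\overline\Gamma$ and $\overline U$ be the reductions
modulo $p^m$, so that $\Gamma/U=\overline\Gamma/\overline U$. By the above, each
fibre of the $p$-th power map on $\overline\Gamma$ has at most
$|\M_2(A/pA)|=p^{4d}$ elements. So the preimage of $\overline U$ has at most
$p^{4d}|\overline U|$ elements. This preimage is the union of the cosets of
$\overline U$ that we are counting.
\end{proof}

\begin{thebibliography}{99}

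\bibitem{ADZ} F. Amoroso, S. David and U. Zannier, On fields with Property (B),
{\it Proc. Amer. Math. Soc.} 142 (2014), 1893--1910.

\bibitem{AD} F. Amoroso and R. Dvornicich, A lower bound for the height in
abelian extensions, {\it J. Number Theory} 80 (2000), 260--272.

\bibitem{AT} F. Amoroso and L. Terracini, Bogomolov property and Galois
representations, arXiv:2403.03319.

\bibitem{AZ00} F. Amoroso and U. Zannier, A relative Dobrowolski lower bound
over abelian extensions, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 29
(2000), 711--727.

\bibitem{AZ10} F. Amoroso and U. Zannier, A uniform relative Dobrowolski's lower
bound over abelian extensions, {\it Bull. London Math. Soc.} 42 (2010),
489--498.

\bibitem{BZ} E. Bombieri and U. Zannier, A note on heights in certain infinite
extensions of $\Q$, {\it Rend. Lincei Mat. Appl.} 12 (2001), 5--14.

\bibitem{Breuil} C. Breuil, Sur quelques repr\'esentations modulaires et
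$p$-adiques de $\GL_2(\Q_p)$. II, {\it J. Inst. Math. Jussieu} 2 (2003), 23--58.

\bibitem{CPT} A. Conti, P. Piras and L. Terracini, The Bogomolov property for
$p$-supercuspidal eigenforms, arXiv:2605.31403.

\bibitem{CT} A. Conti and L. Terracini, Bogomolov property for Galois
representations with big local image, arXiv:2503.14052.

\bibitem{Elkies} N. Elkies, The existence of infinitely many supersingular
primes for every elliptic curve over $\Q$, {\it Invent. Math.} 89 (1987),
561--567.

\bibitem{Faltings} G. Faltings, Crystalline cohomology and $p$-adic
Galois-representations, in {\it Algebraic analysis, geometry, and number
theory}, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem{Habegger} P. Habegger, Small height and infinite nonabelian extensions,
{\it Duke Math. J.} 162 (2013), 2027--2076.

\bibitem{HL} L. H\'ethelyi and L. L\'evai, On elements of order $p$ in powerful
$p$-groups, {\it J. Algebra} 270 (2003), 1--6.

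\bibitem{JT} P. K. Jha and R. Thangadurai, Heights in algebraic extensions of
bounded root discriminant, arXiv:2612.33963.

\bibitem{LT} J. Lubin and J. Tate, Formal complex multiplication in local
fields, {\it Ann. of Math.} 81 (1965), 380--387.

\bibitem{Piras} P. Piras, Bogomolov property for modular Galois representations
with nontrivial nebentypus, arXiv:2603.13523.

\bibitem{Schinzel} A. Schinzel, On the product of the conjugates outside the
unit circle of an algebraic number, {\it Acta Arith.} 24 (1973), 385--399.

\bibitem{Scholl} A. J. Scholl, Motives for modular forms, {\it Invent. Math.}
100 (1990), 419--430.

\bibitem{Terracini} L. Terracini, The Bogomolov property through Galois
representations, arXiv:2606.27203.

\end{thebibliography}

\end{document}
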